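\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theoremA}{Theorem}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\bd}{{\bf d}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cO}{\mathcal O}
\newcommand{\bE}{\mathbb E}
\newcommand{\bF}{\mathbb F}
\newcommand{\one}{\mathbf 1}

\title[From Grassmannians of bimodules to Toda eigenfunctions]{From Grassmannians of bimodules\\ to Toda eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

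\begin{abstract}
We construct smooth equivariant compactifications of quiver representation spaces whose Poincar\'e polynomials satisfy the fermionic recursion for Toda eigenfunctions. The construction works in the largest range where such varieties can exist, which includes all Dynkin quivers and all dimension vectors. We deduce Labelle's conjecture on generalized brick manifolds, and his positivity and unimodality conjectures in all simply laced types. We also determine when the Grassmannians of bimodules of Feigin and Reineke are smooth; this corrects their smoothness theorem, which fails in type $D_4$.
\end{abstract}

\maketitle

\section{Introduction}
Labelle \cite{L25} attached to every tuple $(d_1,\dots,d_m)$ a smooth projective variety, which for $d_i=1$ is one of Escobar's toric brick manifolds \cite{E16}. He conjectured that its Poincar\'e polynomial is the numerator of a specialized Toda eigenfunction of type $A$ (see \cite{GL03,FFJMM09,BF14}), and proved this for $m=3$. These numerators are defined for every root system. Labelle showed that they are palindromic polynomials, with nonnegative coefficients in type $A$. He conjectured positivity in general and unimodality in the simply laced case, and raised the question of finding corresponding varieties in types $D$ and $E$ \cite[\S7]{L25}.

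Feigin and Reineke \cite{FR25} generalized Labelle's varieties to acyclic quivers $Q$ without parallel paths. Fix vector spaces $V_i$, $i\in Q_0$, of dimensions $\bd=(d_i)$. Their Grassmannian of bimodules $X(V_*)$ consists of the collections of subspaces $U_\omega\subset\bigoplus_{i\in\omega}V_i$, indexed by the paths $\omega$ in $Q$, such that $U_\omega$ has codimension $d_j$ if $\omega$ ends in $j$, and $U_\omega\subset U_{\omega'}$ if $\omega$ is a subpath of $\omega'$. Labelle's varieties arise from the equioriented quivers of type $A$. The main theorem of \cite{FR25} asserts that $X(V_*)$ is a smooth compactification of
\[
R_\bd(Q)=\bigoplus_{\alpha:i\to j}\Hom(V_i,V_j),\quad\text{equivariant for }G_\bd=\prod_i GL(V_i).
\]
A recursion for the motives, different from Labelle's, is also given there.

We shall see that $X(V_*)$ can be singular and even reducible. Our goal is to replace it by a smooth compactification which has the Betti numbers predicted by the Toda system. Put
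\[
\langle\beta,\beta\rangle=\sum_i\beta_i^2-\sum_{\alpha:i\to j}\beta_i\beta_j,\qquad (q)_\beta=\prod_i\prod_{s=1}^{\beta_i}(1-q^s).
\]
We call $\bd$ \emph{positive} if $\langle\beta,\beta\rangle>0$ for all $0\ne\beta\le\bd$ in $\mathbb N^{Q_0}$. For example, every $\bd$ is positive if $Q$ is Dynkin, and $(1,\dots,1)$ is positive for every tree. For positive $\bd$, the \emph{fermionic recursion}
\begin{equation}\label{eq:fermionic}
J_0=1,\qquad J_\beta=\sum_{0\le\gamma\le\beta}\frac{q^{\langle\gamma,\gamma\rangle}}{(q)_{\beta-\gamma}}\,J_\gamma\qquad(\beta\le\bd)
\end{equation}
has a unique solution in $\mathbb Q(q)$. For Dynkin quivers the $J_\beta$ are the specialized Toda eigenfunctions of \cite{L25}.

In section \ref{sec:grass} we define a projective variety $Y(V_*)$. Like $X(V_*)$, it parametrizes compatible collections of subspaces, but these are indexed by the roots $\beta\le\bd$ rather than by paths.

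\begin{theoremA}\label{thm:A}
Let $Q$ be an acyclic quiver and let $\bd$ be positive. Then $Y(V_*)$ is a smooth projective $G_\bd$-equivariant compactification of $R_\bd(Q)$. It is a connected component of a Grassmannian of submodules of a projective module, and it equals $X(V_*)$ if $Q$ is equioriented of type $A$. Over $\mathbb C$ it has no odd cohomology, and
\[
\sum_s\dim H^{2s}(Y(V_*),\mathbb Q)\,q^s=(q)_\bd^2\,J_\bd(q).
\]
\end{theoremA}

The hypothesis is optimal. Suppose that $\langle\beta,\beta\rangle\le0$ for some $0\ne\beta\le\bd$, and that the $(q)_\gamma^2J_\gamma$, $\gamma\le\beta$, are Poincar\'e polynomials of nonempty varieties. For $0<q<1$ the term $\gamma=\beta$ in \eqref{eq:fermionic} is then at least $J_\beta$, and the other terms are positive. So \eqref{eq:fermionic} cannot hold.

Theorem \ref{thm:A} and the hard Lefschetz theorem give the following.

\begin{theoremA}\label{thm:B}
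Labelle's conjecture on the Poincar\'e polynomials of generalized brick manifolds holds. In all types $A$, $D$, $E$, the polynomials $(q)_\bd^2J_\bd$ have positive and unimodal coefficients.
\end{theoremA}

We also find the exact range in which $X(V_*)$ is smooth.

\begin{theoremA}\label{thm:C}
Let $Q$ be acyclic without parallel paths, and let all $d_i>0$. Then $X(V_*)$ is smooth if and only if every vertex which is neither a source nor a sink lies on exactly two arrows. In this case $X(V_*)$ is a product of Labelle's varieties.
\end{theoremA}

Grassmannians of modules over endomorphism algebras were used to resolve singularities in \cite{CFR13,KS14,CS17}, and our construction follows this idea. Computing Betti numbers by integration over a local field is the method of Weil and Batyrev \cite{W82,Ba99}. Two questions remain untreated: we do not construct a cellular decomposition of $Y(V_*)$ in general, and we do not consider Labelle's positivity conjecture outside the simply laced types.

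In section \ref{sec:bricks} we single out a finite set of representations of an auxiliary quiver. In section \ref{sec:grass} we use it to define $Y(V_*)$, and section \ref{sec:examples} contains examples. We prove smoothness in section \ref{sec:smooth} and compute the Poincar\'e polynomials in section \ref{sec:poincare}. Section \ref{sec:bimodules} is devoted to Theorem \ref{thm:C}.

\section{Quiver representations and bricks}\label{sec:bricks}
We work over an algebraically closed field $k$. Until section \ref{sec:bimodules}, $\bd$ is positive and all $d_i>0$. The latter is no restriction: deleting the vertices with $d_i=0$ changes neither $R_\bd(Q)$, nor $J_\bd$, nor $X(V_*)$ (see Lemma \ref{lem:delete}).

Let $\Gamma$ be the quiver with two vertices $i,i'$ and an arrow $i'\to i$ for every $i\in Q_0$, and with an arrow $i'\to j$ for every $\alpha:i\to j$ in $Q$. A representation $M$ of $\Gamma$ consists of spaces $M_i$, $M'_i$ and maps $\iota_i:M'_i\to M_i$, $M_\alpha:M'_i\to M_j$. Let $\cE$ be the category of those $M$ for which all the maps
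\[
\iota_j:M'_j\to M_j\qquad\text{and}\qquad (M_\alpha)_\alpha:\bigoplus_{\alpha:i\to j}M'_i\to M_j
\]
are injective. It is closed under direct sums and subrepresentations. It contains the indecomposable projectives $P_i$, $P'_i$, for which $\Hom(P_i,M)=M_i$ and $\Hom(P'_i,M)=M'_i$.

Write $m_j=\dim M_j$, $m'_j=\dim M'_j$ and $\sigma_j=\sum_{\alpha:i\to j}m'_i$. The Euler form $\langle M,M\rangle_\Gamma=\dim\End M-\dim\Ext^1(M,M)$ equals
\begin{equation}\label{eq:euler}
\sum_j(m_j^2+m_j'^2-m_jm'_j-m_j\sigma_j)=\langle m',m'\rangle+\sum_j(m_j-m'_j)(m_j-\sigma_j).
\end{equation}
For $M\in\cE$ the terms of the last sum are nonnegative. Call $M\in\cE$ \emph{small} if $m'\le\bd$. As $\bd$ is positive,
\begin{equation}\label{eq:small}
\langle M,M\rangle_\Gamma\ge1\quad\text{for every small }M\ne0.
\end{equation}
Recall that $M$ is a \emph{brick} if $\End M=k$. The next statement is the source of all finiteness in our construction. The dimension count in its proof is the one behind Hua's formula \cite{H00}.

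\begin{prop}\label{prop:summands}
Suppose that $C\in\cE$ has a nilpotent endomorphism $\varphi$ with small kernel. Then $C$ is a direct sum of small bricks.
\end{prop}
\begin{proof}
We first reduce to indecomposable $C$. Modulo its radical, $\End C$ is a product of matrix algebras. So we can decompose $C$ into indecomposables in such a way that $\varphi$ is strictly triangular modulo the radical. Let $Z$ be one of the summands, and let $e$ be the projector onto the sum of the others. For general $\varepsilon\in k$, the kernel of $\varphi+\varepsilon e$ is small by semicontinuity. This endomorphism is not invertible, but its block on $eC$ is. Gaussian elimination gives $\varphi+\varepsilon e=g_1(\psi\oplus\mathrm{id})g_2$ with $g_1,g_2\in\operatorname{Aut}C$ and $\psi\in\End Z$. Then $\psi$ has small kernel, and it is not invertible, hence nilpotent.

The nilpotent endomorphisms of $Z$ form a linear space of dimension $c-1$, where $c=\dim\End Z$. On a dense open subset of this space, $\ker\psi$ is small and the Jordan type of $\psi$ at each vertex of $\Gamma$ is constant. For such $\psi$, let $\nu_s$ be the dimension vector of $\ker\psi^s/\ker\psi^{s-1}$. This representation embeds into $\ker\psi$, so $\langle\nu_s,\nu_s\rangle_\Gamma\ge1$ whenever $\nu_s\ne0$, by \eqref{eq:small}.

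Let $H$ be the base change group of the vector spaces underlying $Z$. Consider the variety of pairs consisting of a representation of $\Gamma$ on these spaces and a nilpotent endomorphism of the given Jordan types. It is a vector bundle over a product of nilpotent orbits. The base has dimension $\dim H-\sum_{s,v}\nu_{s,v}^2$, and the rank is $\sum_s\sum_{v\to v'}\nu_{s,v}\nu_{s,v'}$, the inner sum running over all arrows of $\Gamma$. So the variety has dimension $\dim H-\sum_s\langle\nu_s,\nu_s\rangle_\Gamma$. The pairs whose first member is isomorphic to $Z$ form a subset of dimension $(\dim H-c)+(c-1)$. Hence $\sum_s\langle\nu_s,\nu_s\rangle_\Gamma\le1$, and $\nu_2=0$. Thus the general nilpotent endomorphism of $Z$ is zero, and $Z$ is a small brick.
\end{proof}

Let $\cD$ be a set of representatives of the isomorphism classes of small bricks. By a \emph{root} we mean a vector $0\le\beta\le\bd$ with $\langle\beta,\beta\rangle=1$.

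\begin{lem}\label{lem:list}
The set $\cD$ consists of the $P_i$ and of one representation $M(\beta)$ for each root $\beta$. The dimension vector of $M(\beta)$ is given by $m'=\beta$ and $m_j=\max(\beta_j,\sigma_j)$. In particular $\cD$ is finite and contains all $P'_i$.
\end{lem}
\begin{proof}
By \eqref{eq:small}, a small brick $M$ has $\langle M,M\rangle_\Gamma=1$ and $\Ext^1(M,M)=0$. It thus has an open orbit and is determined by its dimension vector. If $m'=0$, then $M$ is one of the $P_i$. Otherwise \eqref{eq:euler} shows that $m'$ is a root and that $m_j=\max(m'_j,\sigma_j)$.

Conversely, fix a dimension vector of this form. The representations lying in $\cE$ form a nonempty open set. By Proposition \ref{prop:summands} with $\varphi=0$, this set consists of finitely many orbits. A representation $M$ in the open orbit has no self-extensions, so $\dim\End M=\langle M,M\rangle_\Gamma=1$.
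\end{proof}

\section{A class of compactifications}\label{sec:grass}
Let $B=\End(\bigoplus_{M\in\cD}M)$. We view $B$-modules as $k$-linear covariant functors on the category $\add\cD$ of direct sums of objects of $\cD$. For $M\in\cE$ put
\[
F(M)=\bigoplus_iV_i\otimes M_i,\qquad u(M)=\sum_id_im'_i,\qquad w(M)=\sum_id_i(m_i-m'_i).
\]
Then $F=\Hom(\bigoplus_iV_i^*\otimes P_i,-)$ is a projective $B$-module, and $\dim F(M)=u(M)+w(M)$. Let
\[
\cG\subset\prod_{M\in\cD}\Gr_{u(M)}(F(M))
\]
be the Grassmannian of submodules $U\subset F$ with $\dim U(M)=u(M)$. It is a projective scheme with an action of $G_\bd$.

We abbreviate $R=R_\bd(Q)$ and $n=\dim R$. For $x\in R$ and $M\in\cE$ define
\[
\gamma_x=\sum_i1\otimes\iota_i+\sum_\alpha x_\alpha\otimes M_\alpha:\ \bigoplus_iV_i\otimes M'_i\longrightarrow F(M).
\]
This map is natural in $M$. It is injective, because $Q$ is acyclic and the $\iota_i$ are injective. Its image therefore defines a point $U_x\in\cG$.

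\begin{prop}\label{prop:open}
The map $x\mapsto U_x$ is a $G_\bd$-equivariant open embedding $R\subset\cG$.
\end{prop}
\begin{proof}
We have $F(P'_i)=V_i\oplus\bigoplus_{\alpha:i\to j}V_j$ and $u(P'_i)=d_i$. Consider the open subscheme of $\cG$ where each $U(P'_i)$ is the graph of a map $(x_\alpha)_\alpha$ on $V_i$. There $U(M)$ contains the images of the $U(P'_i)$ under all morphisms $P'_i\to M$. These span $U_x(M)$, which is a subbundle of the same rank as $U(M)$. Hence $U=U_x$. Equivariance is clear.
\end{proof}

We define $Y=Y(V_*)$ to be the closure of $R$ in $\cG$, or equivalently in the product of Grassmannians above.

\section{Examples}\label{sec:examples}
\subsection{Equioriented type A}\label{sec:typeA}
Let $Q$ be $1\to2\to\dots\to m$. Then $\Gamma$ is
\[
1\leftarrow1'\to2\leftarrow2'\to\dots\to m\leftarrow m'.
\]
By Lemma \ref{lem:list}, $\cD$ consists of the interval modules $[i,j]$, $i\le j$, and $[i,m']$. A nonzero morphism between two of them is injective: it is nonzero at one end of an arrow in the support of its source if and only if it is nonzero at the other end. So the morphisms are the multiples of the inclusions of intervals.

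We have $U([i,m'])=F([i,m'])$, so these modules impose no conditions. The space $U_{ij}=U([i,j])$ has codimension $d_j$ in $V_i\oplus\dots\oplus V_j$. Thus $\cG=X(V_*)$ is Labelle's variety.

This variety is connected. Indeed, choose the $U_{ij}$ in order of increasing $j-i$. The only condition on $U_{ij}$ is that it contains $U_{i+1,j}+U_{i,j-1}$. For $j=i+1$ this sum is zero. Otherwise both summands contain $U_{i+1,j-1}$, so the sum has dimension at most $d_i+\dots+d_{j-1}$. We obtain a tower of surjective projective maps whose fibers are Grassmannians. Theorem \ref{thm:smooth} below now gives $Y(V_*)=X(V_*)$.

\subsection{Type D}
Let $Q$ have arrows $i\to0$ for $i=1,2,3$, and let all $d_i=1$. The spaces $U(P'_i)$, $i=1,2,3$, give a point $(x_1,x_2,x_3)\in(\mathbb P^1)^3$. For $S\subset\{1,2,3\}$ with $|S|\ge2$, let $\beta$ be the root with support $S\cup\{0\}$. Then $M(\beta)_0=k^S$, and $M(\beta)'_0$ is the diagonal line. The space $U(M(\beta))$ records the point $[x_i^{-1}]_{i\in S}$ of $\mathbb P^{|S|-1}$. So $Y$ is obtained from $(\mathbb P^1)^3$ by blowing up $(\infty,\infty,\infty)$ and then the three coordinate lines through this point. Its Poincar\'e polynomial is $1+7q+7q^2+q^3$, in agreement with \eqref{eq:fermionic}.

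\section{Smoothness}\label{sec:smooth}
We study the boundary of $Y$ along arcs. Let $\cO=k[[t]]$, $K=k((t))$, $L_i=V_i\otimes\cO$, and fix $x\in R\otimes K$. Define lattices $L_i^-\subset L_i\subset L_i^+$ in $V_i\otimes K$ by
\[
L_i^-=L_i\cap\bigcap_{\alpha:i\to j}x_\alpha^{-1}(L_j),\qquad L_j^+=L_j+\sum_{\alpha:i\to j}x_\alpha(L_i^+);
\]
the second definition is recursive. Let $a_i$ be the length of $L_i/L_i^-$ and $b_i$ the length of $L_i^+/L_i$.

For $M\in\cE$, let $U(M)\subset F(M)\otimes\cO$ be the intersection with the image of $\gamma_x$, and let $W(M)$ be the quotient. Both are free $\cO$-modules, and they define the $\cO$-point of $Y$ which extends $x$. We identify $U(M)$ with its preimage under $\gamma_x$. Then
\[
U^0(M):=\bigoplus_iL_i^-\otimes M'_i\ \subset\ U(M)\ \subset\ \bigoplus_iL_i^+\otimes M'_i.
\]
The first inclusion is immediate. The second follows by induction along the arrows of $Q$, since the $\iota_i$ are injective. Put $\Theta=U/U^0$ and $A_i=L_i^+/L_i^-$.

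\begin{lem}\label{lem:C}
There is an isomorphism $\Theta\simeq\Hom(C,-)$ with $C\in\add\cD$. Here $C'_i=A_i^*$ is the $k$-linear dual of $A_i$, the representation $C$ is generated by the $C'_i$, and
\[
w(C)=\sum_{\alpha:i\to j}d_j(a_i+b_i)-\sum_jd_jb_j.
\]
\end{lem}
\begin{proof}
Put $E_j=L_j^+/L_j$. The projection and the $x_\alpha$ induce maps
\[
\pi_j:A_j\to E_j,\qquad(\bar x_\alpha)_\alpha:\bigoplus_{\alpha:i\to j}A_i\to E_j,
\]
both of which are surjective. The space $\Theta(M)$ consists of those $(v_i)\in\bigoplus_iA_i\otimes M'_i$ for which
\[
(\pi_j\otimes\iota_j)v_j+\sum_{\alpha:i\to j}(\bar x_\alpha\otimes M_\alpha)v_i=0\quad\text{for all }j.
\]
Hence $\Theta=\Hom(C,-)$, where
\[
C'_j=A_j^*,\qquad C_j=\coker\Big(E_j^*\to A_j^*\oplus\bigoplus_{\alpha:i\to j}A_i^*\Big),
\]
with the obvious structure maps. The space $E_j^*$ injects both into $A_j^*$ and into $\bigoplus_\alpha A_i^*$. Therefore each of these two spaces injects into $C_j$, that is, $C\in\cE$.

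Multiplication by $t$ induces a nilpotent endomorphism of $C$. Its kernel on $C'_i$ is $(A_i/tA_i)^*$, of dimension at most $d_i$. So $C\in\add\cD$ by Proposition \ref{prop:summands}. Finally, $\dim C_j-\dim C'_j=\sum_{\alpha:i\to j}(a_i+b_i)-b_j$.
\end{proof}

If $\Lambda,\Lambda'$ are lattices in the same $K$-vector space, we write $[\Lambda:\Lambda']$ for the length of $\Lambda/(\Lambda\cap\Lambda')$ minus the length of $\Lambda'/(\Lambda\cap\Lambda')$.

\begin{thm}\label{thm:smooth}
The variety $Y$ is smooth and is a connected component of $\cG$. For $x\in R\otimes K$, let $T_x\subset R\otimes K$ be the pullback of the tangent bundle of $Y$ along the $\cO$-point extending $x$. Then $[T_x:R\otimes\cO]=\kappa(x)$, where
\begin{equation}\label{eq:kappa}
\kappa=\sum_i\kappa_i,\qquad\kappa_i=d_i(a_i+b_i)-b_i\sum_{\alpha:i\to j}d_j.
\end{equation}
\end{thm}
\begin{proof}
\emph{Step 1: a resolution of $U$.} By Lemma \ref{lem:C}, $\Theta$ is a projective $B$-module, so $U\to\Theta$ has a $B$-linear section $s$. By Yoneda's lemma, $s$ is determined by an element of $U(C)\subset\bigoplus_i L_i^+\otimes A_i^*$ lifting $\mathrm{id}_C$. Thus $s=\bigoplus_i s_i\otimes1$ for certain $k$-linear sections $s_i:A_i\to L_i^+$.

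Let $\varphi$ denote the action of $t$ on $\Theta$ and on the $A_i$. Put $h=ts-s\varphi:\Theta\to U^0$, with components $h_i:A_i\to L_i^-$. Since $\Theta$ is the cokernel of the injective endomorphism $t-\varphi$ of $\Theta\otimes_k\cO$, we have an exact sequence of $B\otimes\cO$-modules
\begin{equation}\label{eq:res}
0\to\Theta\otimes_k\cO\xrightarrow{(-h,\;t-\varphi)}U^0\oplus(\Theta\otimes_k\cO)\xrightarrow{(1,\,s)}U\to0.
\end{equation}
Put $T^0=\Hom_{B\otimes\cO}(U^0,W)=\bigoplus_i\Hom_\cO(L_i^-,W(P'_i))$. This is a free $\cO$-module of rank $\sum_id_iw(P'_i)=n$. Applying $\Hom_{B\otimes\cO}(-,W)$ to the first map of \eqref{eq:res} gives
\[
\Phi:T^0\oplus W(C)\to W(C),\qquad(\tau,y)\mapsto(t-\varphi)y-\tau h.
\]
The kernel of $\Phi$ is $\Hom_{B\otimes\cO}(U,W)$. Denoting reduction modulo $t$ by a bar, the kernel of $\overline\Phi$ is likewise $\Hom_B(\overline U,\overline W)$.

\emph{Step 2: $\Phi$ is surjective.} We have $\overline{U^0}=\Hom(P',-)$, where $P'=\bigoplus_i(L_i^-/tL_i^-)^*\otimes P'_i$. So the reduction of the first map of \eqref{eq:res} is induced by a morphism $g:P'\oplus C\to C$, and $\overline\Phi=\overline W(g)$. Up to sign, the component of $g$ at $i'$ is the transpose of
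\[
A_i\to(L_i^-/tL_i^-)\oplus A_i,\qquad y\mapsto(h_iy,\varphi y).
\]
This map is injective. Indeed, if $\varphi y=0$ and $h_iy=ts_iy$ lies in $tL_i^-$, then $s_iy\in L_i^-$ and so $y=0$. Since $C$ is generated by the $C'_i$, the morphism $g$ is surjective. Hence so is $F(g)$, and so is $\overline W(g)$, because $\overline W$ is a quotient of $F$. By Nakayama's lemma, $\Phi$ is surjective.

\emph{Step 3: smoothness.} The tangent space of $\cG$ at $\overline U$ is $\Hom_B(\overline U,\overline W)$, which has dimension $n$ by Step 2. Every closed point of $Y$ is of the form $\overline U$, since it is the limit of an arc whose generic point lies in $R$. As $\dim Y=n$, the scheme $\cG$ is smooth along $Y$ and coincides with $Y$ in a neighborhood of $Y$.

\emph{Step 4: the index.} We have $T_x=\ker\Phi$. The endomorphism $\varphi$ of $W(C)$ is nilpotent, so $t-\varphi$ has determinant $t^{w(C)}$. In particular it is injective, and $T_x$ embeds into $T^0$. As $\Phi$ is surjective,
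\[
T^0/T_x\simeq W(C)/(t-\varphi)W(C),
\]
which has length $w(C)$. The map $(v_i,(v_j)_\alpha)\mapsto(v_j-x_\alpha v_i)_\alpha$ identifies $W(P'_i)$ with a lattice containing $\bigoplus_{\alpha:i\to j}L_j$, with quotient isomorphic to $L_i/L_i^-$. Therefore
\[
[T^0:R\otimes\cO]=\sum_ia_i\Big(d_i+\sum_{\alpha:i\to j}d_j\Big).
\]
Subtracting the value of $w(C)$ from Lemma \ref{lem:C} gives \eqref{eq:kappa}.
\end{proof}

\section{Random lattices and Poincar\'e polynomials}\label{sec:poincare}
\subsection{An integral}
In this subsection the spaces $V_i$ are defined over the field $\bF_r$ with $r$ elements, $\cO=\bF_r[[t]]$, $K=\bF_r((t))$, and $q=1/r$. The Haar measures $dx_\alpha$ give volume one to $\Hom_\cO(L_i,L_j)$. We compute the integral of $r^{-\kappa(x)}$ over $R\otimes K$.

Let $\phi_i\in\End_\cO(L_i)$ be independent Haar random endomorphisms. They are almost surely invertible over $K$. Put $\Lambda_i=\phi_i^{-1}(L_i)$ and $N_i=\Lambda_i/L_i\simeq\coker\phi_i$. We write $\bE$ for the expectation and $\one(\cdot)$ for the indicator of a condition.

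\begin{lem}\label{lem:onevertex}
Fix a vertex $i$, a lattice $L_i^+\supset L_i$, and lattices $\Lambda_j\supset L_j$ for the arrows $\alpha:i\to j$. With all products running over these arrows,
\[
\int r^{-\kappa_i}\prod_\alpha\one(x_\alpha L_i^+\subset\Lambda_j)\,dx_\alpha=\bE_{\phi_i}\Big[\one(L_i^+\subset\Lambda_i)\prod_\alpha|\Hom_\cO(N_i,N_j)|\Big].
\]
\end{lem}
\begin{proof}
Put $N=\bigoplus_\alpha N_j$. A tuple $(x_\alpha)$ in the domain of integration induces a map $y\in\Hom_\cO(L_i^+,N)$, and $r^{a_i}=|y(L_i)|$. The tuples inducing a given $y$ form a coset of $\bigoplus_\alpha\Hom_\cO(L_i^+,L_j)$, of volume $r^{-b_i\sum_\alpha d_j}$. So the left hand side equals
\begin{equation}\label{eq:sumy}
r^{-d_ib_i}\sum_y|y(L_i)|^{-d_i}.
\end{equation}

The event $L_i^+\subset\Lambda_i$ means that $\phi_i(L_i^+)\subset L_i$, and it has probability $r^{-d_ib_i}$. Choose bases in which the inclusion $L_i\subset L_i^+$ is a diagonal matrix $\Delta$. Conditionally on the event, $\phi_i=\psi\Delta$ for a Haar random matrix $\psi$ over $\cO$. A square matrix and its transpose have isomorphic cokernels. Hence $\coker(\psi\Delta)$ has the same distribution as $\coker(\Delta\psi)$, that is, as $L_i^+/\phi_iL_i$ for unconditioned $\phi_i$. So the right hand side equals
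\[
r^{-d_ib_i}\,\bE\,|\Hom_\cO(L_i^+/\phi_iL_i,N)|=r^{-d_ib_i}\sum_y\operatorname{Prob}(\phi_iL_i\subset\ker y),
\]
which is \eqref{eq:sumy}.
\end{proof}

\begin{prop}\label{prop:integral}
One has
\[
\int_{R\otimes K}r^{-\kappa(x)}dx=\bE\prod_{\alpha:i\to j}|\Hom_\cO(N_i,N_j)|=(q)_\bd^2J_\bd(q).
\]
\end{prop}
\begin{proof}
Number the vertices $1,\dots,m$ so that $i<j$ for every arrow $i\to j$. Then $L_i^+$ depends only on the $x_\alpha$ with source $<i$, and $\kappa_i$ only on those with source $\le i$. For $0\le p\le m$ put
\[
I_p=\int\prod_{i\le p}r^{-\kappa_i}\ \bE\Big[\prod_{\substack{\alpha:i\to j\\ i\le p<j}}\one(x_\alpha L_i^+\subset\Lambda_j)\prod_{\substack{\alpha:i\to j\\ i>p}}|\Hom_\cO(N_i,N_j)|\Big],
\]
the integral being taken over the $x_\alpha$ with source $\le p$. Note that $\phi_p$ does not occur in $I_p$. Integrate over the arrows with source $p$ by Lemma \ref{lem:onevertex}. The resulting condition $L_p^+\subset\Lambda_p$ says that $x_\alpha L_i^+\subset\Lambda_p$ for all $\alpha:i\to p$. Hence $I_p=I_{p-1}$; all integrands are nonnegative, so the order of integration is irrelevant. The first equality is $I_m=I_0$.

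A finite $\cO$-module $N$ is determined by the numbers $\nu_s=\dim t^{s-1}N/t^sN$, $s\ge1$. By \cite[Chapter II, \S1]{M95},
\[
|\Hom_\cO(N,\tilde N)|=r^{\sum_s\nu_s\tilde\nu_s},\qquad|\operatorname{Aut}N|=r^{\sum_s\nu_s^2}\prod_{s\ge1}(q)_{\nu_s-\nu_{s+1}}.
\]
We recall the distribution of $N_i$ from \cite{FW89}. If $\nu_1\le d_i$, there are $|N|^{d_i}(q)_{d_i}/(q)_{d_i-\nu_1}$ surjections $L_i\to N$. Each of their kernels equals $\phi_iL_i$ with probability $|N|^{-d_i}(q)_{d_i}$. So, with $\nu_0=d_i$,
\[
\operatorname{Prob}(N_i\simeq N)=\frac{(q)_{d_i}^2}{(q)_{d_i-\nu_1}|\operatorname{Aut}N|}=(q)_{d_i}^2\,\frac{q^{\sum_{s\ge1}\nu_s^2}}{\prod_{s\ge0}(q)_{\nu_s-\nu_{s+1}}}.
\]
It follows that $I_0=(q)_\bd^2S_\bd$, where
\[
S_\beta=\sum_{\beta=\beta^0\ge\beta^1\ge\cdots}\frac{q^{\sum_{s\ge1}\langle\beta^s,\beta^s\rangle}}{\prod_{s\ge0}(q)_{\beta^s-\beta^{s+1}}}
\]
is a sum over eventually vanishing sequences of dimension vectors (compare \cite{FFJMM09}). For $\beta\le\bd$ it converges, because $\bd$ is positive. Collecting terms according to $\beta^1$ shows that the $S_\beta$ satisfy \eqref{eq:fermionic}. Hence $S_\bd=J_\bd(q)$.
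\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
By Proposition \ref{prop:open}, Theorem \ref{thm:smooth} and section \ref{sec:typeA}, it only remains to compute the Betti numbers for $k=\mathbb C$. Put $H(q)=(q)_\bd^2J_\bd(q)$.

The finitely many $M\in\cD$ are defined over a finitely generated subring $S\subset\mathbb C$. Let $Y_S$ be the closure of $R$ in the product of Grassmannians over $S$. After inverting an element of $S$, we may assume that the geometric fibers of each $M\in\cD$ are bricks in $\cE$, and that $Y_S$ is smooth over $S$ with geometrically irreducible fibers. Let $\bF$ be the residue field of a maximal ideal of $S$. By Lemma \ref{lem:list}, the reductions of the $M\in\cD$ are all the small bricks over $\overline\bF$. So the geometric fiber of $Y_S$ is the variety $Y$ constructed over $\overline\bF$, and Theorem \ref{thm:smooth} applies to it.

Let $\bF_r$ be a finite extension of $\bF$ and $\cO=\bF_r[[t]]$. The set $Y_S(\cO)=Y_S(K)$ carries Weil's measure \cite{W82}, given locally by a generator of the canonical bundle. Every fiber of the reduction map to $Y_S(\bF_r)$ has volume $r^{-n}$, and the complement of $R\otimes K$ has measure zero. Lengths do not change under extension of the residue field. Hence, by Theorem \ref{thm:smooth}, the measure on $R\otimes K$ is $r^{-\kappa(x)}dx$. Proposition \ref{prop:integral} gives
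\[
|Y_S(\bF_r)|=r^nH(1/r).
\]
A rational function over $\mathbb Q$ which takes integer values at infinitely many integers is a polynomial. So the fiber of $Y_S$ over $\bF$ is smooth and projective, and its points over all finite extensions are counted by the polynomial $q^nH(1/q)$. By the trace formula and Deligne's purity theorem \cite{D74}, it has no odd cohomology, and this is its Poincar\'e polynomial. The same holds for $Y$ by smooth proper base change. Finally, Poincar\'e duality gives $q^nH(1/q)=H(q)$. \qed

\section{Grassmannians of bimodules}\label{sec:bimodules}
Now let $Q$ be acyclic without parallel paths and let $\bd$ be arbitrary. We give $X(V_*)$ its reduced structure. It is nonempty, since one can take for $U_\omega$ the sum of the $V_i$ over all vertices of $\omega$ but the last.

\begin{lem}\label{lem:delete}
Deleting the vertices with $d_i=0$ does not change $X(V_*)$.
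\end{lem}
\begin{proof}
Suppose that $\omega$ passes through such a vertex, and let $z$ be the last one. Let $\omega_1$ be the part of $\omega$ up to and including $z$, and let $\omega_2$ be the possibly empty part after $z$. Then $U_{\omega_1}=\bigoplus_{i\in\omega_1}V_i$, and $U_\omega=U_{\omega_1}\oplus U_{\omega_2}$ for dimension reasons. Conversely, this formula extends any compatible collection on the paths avoiding these vertices to a compatible collection on all paths.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If the condition holds, every path of positive length lies in a unique maximal path. So $X(V_*)$ is the product of the varieties attached to the maximal paths. These are Labelle's varieties, and they are smooth.

If the condition fails, there is a vertex $0$ with arrows $1\to0$, $0\to2$, $0\to3$, or with the three opposite arrows. As $Q$ has no cycles or parallel paths, these four vertices span a full subquiver of type $D_4$.

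Assume first that $Q$ is this subquiver and that $V_i=ke_i$. A point of $X(V_*)$ consists of lines $U_i\subset V_0\oplus V_i$ for $i=1,2,3$, and planes $U_{1j}\subset V_0\oplus V_1\oplus V_j$ containing $U_1$ and $U_j$ for $j=2,3$. Consider the chart where $U_i$ is spanned by $e_0+y_ie_i$, and $U_{1j}$ is the kernel of a linear form taking the value $1$ on $e_1$ and $c_j$ on $e_j$. The incidence conditions determine the value on $e_0$ and leave the equations $y_1=c_2y_2=c_3y_3$. So the chart is the quadric cone $c_2y_2=c_3y_3$ in $\mathbb A^4$, which is singular.

In general write $V_i=V'_i\oplus V''_i$, where $V'_i$ is a line for $i=0,1,2,3$ and zero otherwise. Let $\mathbb G_m$ act with weight $0$ on the $V'_i$ and weight $1$ on the $V''_i$. The nonempty variety $X(V'_*)\times X(V''_*)$ is open and closed in the fixed locus. If $X(V_*)$ were smooth, then the fixed locus would be smooth, and so would $X(V'_*)$. By Lemma \ref{lem:delete}, this contradicts the previous paragraph.
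\end{proof}

Thus \cite[Theorem 6.1]{FR25} does not hold as stated. Its proof uses that $\Ext^2(S_i\otimes S_j,P_l\otimes P_l)=0$, in the notation of that paper, whenever there is a path from $j$ to $i$. For the quiver with arrows $1\to0$, $0\to2$, $0\to3$ and $i=j=0$, $l=1$, this group is the cokernel of a nonzero map $k\to k^2$.

The representation space need not be dense in $X(V_*)$ either. Let $Q$ be the star with two arrows entering the center $0$ and two arrows leaving it, and let all $d_i=1$. Consider the locus where $U_\alpha=V_0$ for all four arrows $\alpha$. For each of the four paths of length two, $U_\omega$ is then an arbitrary plane containing $V_0$. So this locus is $(\mathbb P^1)^4$. It is disjoint from $R_\bd(Q)\simeq\mathbb A^4$ and has the same dimension. Hence $X(V_*)$ is reducible, which contradicts \cite[Theorem 5.1]{FR25} and disproves \cite[Conjecture 8.2]{FR25}. This dimension vector is positive, so Theorem \ref{thm:A} provides a smooth compactification in this case too.

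\end{document}
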